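\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Regularity of the stress near the critical exponent]{Sobolev regularity of the stress for the symmetric gradient $p$-Laplace system near the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stress tensor of the symmetric gradient $p$-Laplace system may fail to be in $W^{1,2}_{\loc}$ when $p\le \frac32$, even if the right-hand side vanishes. We prove that it belongs to this space, for every locally square integrable right-hand side, if $1.53\le p\le \frac83$ in any dimension, and for all $p\geq 1.53$ up to dimension eight. The lower bound drops to $1.51$ in dimension three and to $1.505$ in the plane.
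\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $1<p<\infty$. We consider the system
\begin{equation}\label{system}
-\dv(\A_p(\E u))=f\quad\text{in }\Omega,
\end{equation}
where $u,f\colon\Omega\to\R^n$, $\E u=\frac12(\nabla u+(\nabla u)^T)$ and $\A_p(\xi)=|\xi|^{p-2}\xi$. It is a basic model for power-law materials, in which $\A_p(\E u)$ is the \emph{stress tensor}. The question is for which $p$ the divergence of the stress controls its whole gradient, in the sense that
\begin{equation}\label{maximal}
\A_p(\E u)\in W^{1,2}_{\loc}(\Omega)\quad\text{if and only if}\quad f\in L^2_{\loc}(\Omega).
\end{equation}

With the full gradient in place of $\E u$, Cianchi and Maz'ya proved this property for all $p>1$ in the scalar case \cite{CM18}, and for $p>\frac32$ in the vectorial case \cite{CM19}. The latter bound was lowered to $2(2-\sqrt2)$ in \cite{BCDM}. The problem for \eqref{system} was raised by Behn, Cianchi, Diening and Peng \cite{BCDP}, who found the following obstruction.

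\begin{example}[{\cite[Example 1.1]{BCDP}}]\label{ex}
The function $u(x)=(2x_1x_2,-x_1^2,0,\dots,0)$ solves \eqref{system} with $f=0$, and $|\A_p(\E u)|=|2x_2|^{p-1}$. Thus \eqref{maximal} fails in every dimension if $p\le\frac32$.
\end{example}

In the positive direction, \cite[Theorem 1.2]{BCDP} gives \eqref{maximal} when
\[
2-\frac1{\sqrt{n+1}+1}<p<2+\frac1{\sqrt{n+1}-1}.
\]
There the upper bound is not needed if $n\le7$, and the lower bound is improved to $2-\frac{5}{2(4+\sqrt6)}\approx1.612$ if $n=2$. This interval collapses as $n\to\infty$. Iandoli, Sciunzi, Spadaro and Vuono \cite[Theorem 1.2]{ISSV} have since obtained the dimension-free range
\[
1.776\approx2-\frac1{\sqrt{12}+1}<p<2+\frac1{\sqrt{12}-1}\approx2.406 .
\]

We enlarge these ranges in every dimension. In particular, we come within $0.03$ of the threshold of Example \ref{ex}, uniformly in $n$. Set
\begin{equation}\label{range}
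p_-(n)=\begin{cases}1.505&\text{if }n=2\\ 1.51&\text{if }n=3\\ 1.53&\text{if }n\ge4,\end{cases}
\qquad
p_+(n)=\begin{cases}\infty&\text{if }n\le8\\ 2+\dfrac{8(n+1)}{n^2-7n-10}&\text{if }9\le n\le20\\[1.5ex] \frac83&\text{if }n\ge21.\end{cases}
\end{equation}
Table \ref{table} compares these numbers with the best bounds from \cite{BCDP,ISSV}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$n$&2&3&4&7&8&9&10&16&$\ge21$\\ \hline\hline
earlier lower bound&1.612&1.667&1.691&1.739&1.75&1.760&1.768&1.776&1.776\\ \hline
$p_-(n)$&1.505&1.51&1.53&1.53&1.53&1.53&1.53&1.53&1.53\\ \hline\hline
earlier upper bound&$\infty$&$\infty$&$\infty$&$\infty$&2.5&2.462&2.432&2.406&2.406\\ \hline
$p_+(n)$&$\infty$&$\infty$&$\infty$&$\infty$&$\infty$&12&6.4&3.015&2.667\\ \hline
\end{tabular}
\medskip
\caption{Earlier and new endpoints, rounded to three decimals.}\label{table}
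\end{table}

As in \cite{BCDP}, the result is stated for approximable solutions. Their definition is recalled in Section \ref{S:sol}. They include all weak solutions in $W^{1,p}_{\loc}(\Omega)$.

\begin{theorem}\label{main}
Assume that $p_-(n)\le p<p_+(n)$, or that $p=\frac83$. If $f\in L^2_{\loc}(\Omega)$ and $u$ is a local approximable solution to \eqref{system}, then $\A_p(\E u)\in W^{1,2}_{\loc}(\Omega)$. Moreover,
\begin{multline}\label{estimate}
R^{-1}\|\A_p(\E u)\|_{L^2(B_R)}+\|\nabla(\A_p(\E u))\|_{L^2(B_R)}\\
\le c\big(\|f\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|\A_p(\E u)\|_{L^1(B_{2R})}\big)
\end{multline}
whenever $B_{2R}\subset\subset\Omega$, with $c=c(n,p)$.
\end{theorem}

The optimal statement one could hope for is \eqref{maximal} for all $p>\frac32$ and all $n$. We neither prove nor disprove it. The interval $(\frac32,p_-(n))$ remains open, and so do large exponents when $n\ge9$. Proposition \ref{limit} shows that no choice of the multipliers used below reaches all the way down to $\frac32$. In the plane, the value $1.505$ is therefore less than $0.005$ away from the limit of our method.

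Our starting point is the pair of divergence identities on which \cite{BCDP} rests. We multiply them by weights which depend on $|\E u|$ and also on the ratio $\dv u/|\E u|$. The idea of letting weights depend on $\dv u$ appears in \cite{ISSV}, where functions of $|\E u|^2+(\dv u)^2$ are employed. We work with powers of $|\E u|^2+\gamma(\dv u)^2$ and give the second identity the same coefficient $\gamma$. The problem then reduces to the sign of an explicit quadratic form in two variables. Large values of $\gamma$ are what allows $p$ to come close to $\frac32$. The further gains in low dimension are due to a sharp inequality for the traces of a third-order tensor. Since the weights depend on $p$, we regularize \eqref{system} by operators whose growth exponent moves slowly between $p$ and $2$.

These operators are introduced in Section \ref{S:young}. Section \ref{S:point} derives a pointwise inequality from an algebraic condition, which is verified in Section \ref{S:adm}. Sections \ref{S:sol} and \ref{S:quad} deal with the notion of solution and with the regularized systems. Theorem \ref{main} is proved in Section \ref{S:proof}.

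\section{Young functions with slowly varying index}\label{S:young}

Let $I\subset(-1,\infty)$ be a compact interval containing $0$, and let $\delta>0$. We denote by $\mathcal S(I,\delta)$ the class of positive functions $a\in C^\infty([0,\infty))$ which are constant near $0$ and near $\infty$ and satisfy
\[
\theta_a(r):=\frac{ra'(r)}{a(r)}\in I,\qquad |r\theta_a'(r)|\le\delta\qquad\text{for }r\geq 0.
\]
For such a function, the map $\A(\xi)=a(|\xi|)\xi$ is smooth. Its differential is symmetric, with eigenvalues $a(|\xi|)$ and $a(|\xi|)(1+\theta_a(|\xi|))$. Hence $\A$ is Lipschitz continuous and strongly monotone, and
\begin{equation}\label{equiv}
c^{-1}a(|\E u|)|\nabla\E u|\le|\nabla(\A(\E u))|\le c\,a(|\E u|)|\nabla\E u|
\end{equation}
for $u\in C^2(\Omega)$, where $c$ depends only on $I$.

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ in $[-1,1]$. For $j\in\mathbb N$ and $r>0$ set
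\begin{equation}\label{aj}
a_j(r)=\exp\Big((p-2)\int_0^{\log r}\chi(\tau/j)\,d\tau\Big),\qquad b_j(r)=ra_j(r),\qquad \Phi_j(r)=\int_0^rb_j(\tau)\,d\tau .
\end{equation}
We extend these functions to $r=0$ by continuity, and let $\A_{p,j}(\xi)=a_j(|\xi|)\xi$.

\begin{lemma}\label{reg}
Let $I$ be the closed interval with endpoints $0$ and $p-2$, and let $\bar p=\min\{p,2\}$.
\begin{enumerate}
\item[(i)] Given $\delta>0$, one has $a_j\in\mathcal S(I,\delta)$ for all large $j$.
\item[(ii)] $\Phi_j(r)\to r^p/p$ and $\A_{p,j}^{-1}\to\A_p^{-1}$ uniformly on bounded sets.
\item[(iii)] $\Phi_j(r)\ge(r^{\bar p}-1)/\bar p$ and $b_j(r)\le1+\max\{p,2\}\Phi_j(r)$ for $r\ge0$. Moreover, $\Phi_j(r)\le1+r^p$ for $r\le\exp(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta_{a_j}(r)=(p-2)\chi(j^{-1}\log r)$, whence (i). The function $b_j$ is an increasing bijection of $[0,\infty)$ which agrees with $r^{p-1}$ when $|\log r|\le j$. This gives (ii) and the last bound in (iii). The other two follow from $b_j(r)\ge r^{\bar p-1}$ for $r\ge1$, from $b_j(1)=1$, and from $(rb_j)'=(2+\theta_{a_j})b_j$.
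\end{proof}

\section{Pointwise differential inequalities}\label{S:point}

Throughout, $e$ denotes a symmetric $n\times n$ matrix with Frobenius norm $|e|=1$, and $T=(T_{lij})$ a tensor with $T_{lij}=T_{lji}$. We associate with them a number $s$ and vectors $v,t,d,\zeta\in\R^n$:
\begin{equation}\label{notation}
s=\tr e,\qquad v_l=\sum_{i,j}e_{ij}T_{lij},\qquad t_l=\sum_iT_{lii},\qquad d_l=\sum_iT_{iil},\qquad \zeta=t-sv .
\end{equation}
Given $\theta\in\R$ and $k,h\in C^\infty(\R)$, we put $m=1+2\theta$ and
\begin{equation}\label{Q}
\begin{aligned}
Q_\theta[k,h](e,T)={}&k\big(|T|^2+d\cdot(t-2d)\big)+(2\theta kv+k'\zeta)\cdot\big(v+e(t-2d)\big)\\
&+(mhv+h'\zeta)\cdot(t-d).
\end{aligned}
\end{equation}
Here $k$, $h$ and their derivatives are evaluated at $s$. This expression is quadratic in $T$ and linear in $(k,h)$.

If $u\in C^3(\Omega)$, we apply this notation with $r=|\E u|$, $e=\E u/r$ and $T_{lij}=\partial_l\E_{ij}u$. Then
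\[
t=\nabla\dv u,\qquad d=\dv\E u,\qquad \Delta u=2d-t,
\]
and $v=\nabla r$, $\zeta=r\nabla s$ in $\{r>0\}$. We shall use the vector fields
\[
Y=\tfrac12\nabla|\E u|^2-\E u\,\Delta u,\qquad Z=\nabla\dv u-\dv\E u .
\]

\begin{lemma}[Pointwise identity]\label{identity}
Let $a\in\mathcal S(I,\delta)$, let $k=k(s,\theta)$ and $h=h(s,\theta)$ be smooth, and let $u\in C^3(\Omega)$. In the set $\{r>0\}$, define
\begin{equation}\label{X}
X=a(r)^2\big(k(s,\theta_a(r))\,Y+r\,h(s,\theta_a(r))\,Z\big).
\end{equation}
Then, with $\theta=\theta_a(r)$,
\begin{equation}\label{divX}
\frac{\dv X}{a(r)^2}=Q_\theta[k(\cdot,\theta),h(\cdot,\theta)](e,T)+r\theta_a'(r)\,v\cdot\Big(\partial_\theta k\,\big(v+e(t-2d)\big)+\partial_\theta h\,(t-d)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac12\Delta|\E u|^2=|T|^2+\E u\cdot\Delta\E u$ and $\dv(\E u\,\Delta u)=d\cdot\Delta u+\E u\cdot\Delta\E u$. Hence
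\[
\dv Y=|T|^2+d\cdot(t-2d).
\]
Also, $\dv Z=\frac12\dv(\nabla\dv u-\Delta u)=0$. Finally, $Y=r(v+e(t-2d))$, $Z=t-d$, and
\begin{align*}
r\nabla(a^2k)&=a^2\big(2\theta kv+\partial_sk\,\zeta+r\theta_a'\,\partial_\theta k\,v\big),\\
\nabla(a^2rh)&=a^2\big(mhv+\partial_sh\,\zeta+r\theta_a'\,\partial_\theta h\,v\big).
\end{align*}
The product rule gives \eqref{divX}.
\end{proof}

Up to sign, the two vector fields in \cite[Section 3]{BCDP} correspond to $(k,h)=(1,0)$ and $(k,h)=(1,s)$. Since
\begin{equation}\label{operator}
\dv(\A(\E u))=a(r)\big(d+\theta_a(r)\,ev\big),
\end{equation}
the sign of $Q_\theta$ only matters on a subspace of tensors.

\begin{definition}
A number $\theta>-1$ is \emph{admissible} in dimension $n$ if there are $k,h\in C^\infty(\R)$ such that $Q_\theta[k,h](e,T)>0$ for every $e$ and every $T\ne0$ satisfying
\begin{equation}\label{constraint}
d+\theta ev=0 .
\end{equation}
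\end{definition}

The number $\theta=0$ is admissible, with $(k,h)=(1,0)$.

\begin{proposition}[Pointwise differential inequality]\label{pointwise}
Assume that every $\theta\in I$ is admissible. There exist $\delta,c>0$, depending only on $n$ and $I$, with the following property. If $a\in\mathcal S(I,\delta)$, $u\in C^3(\Omega)$ and $\sigma=\A(\E u)$, then there is a vector field $X\in C^1(\Omega)$ such that
\begin{equation}\label{pw}
|\nabla\sigma|^2\le c\,|\dv\sigma|^2+\dv X\qquad\text{and}\qquad|X|\le c\,|\sigma||\nabla\sigma|\qquad\text{in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
For each $\theta_0\in I$ choose a pair $(k,h)$ as in the definition, taking $(1,0)$ if $\theta_0=0$. By compactness, the function $Q_{\theta_0}[k,h]+\Lambda|d+\theta_0ev|^2$ has a positive minimum on $\{|e|=|T|=1\}$ when $\Lambda$ is large. A uniform positive lower bound persists for $\theta$ in a neighborhood of $\theta_0$. If $\theta_0\neq0$, we choose this neighborhood so that it does not contain $0$.

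Cover $I$ by finitely many of these neighborhoods, and glue the corresponding pairs by a smooth partition of unity in $\theta$. As $Q_\theta$ is linear in $(k,h)$, we obtain smooth functions $k(s,\theta)$, $h(s,\theta)$ and constants $\Lambda,\kappa>0$ such that $k(s,0)=1$, $h(s,0)=0$ and
\begin{equation}\label{coercive}
Q_\theta[k(\cdot,\theta),h(\cdot,\theta)](e,T)+\Lambda|d+\theta ev|^2\ge2\kappa|T|^2
\end{equation}
for all $e$, $T$ and $\theta\in I$.

Define $X$ by \eqref{X}. Since $|s|\le\sqrt n$, the last term in \eqref{divX} is at most $\kappa|T|^2$ in modulus if $\delta$ is small enough. By \eqref{operator} and \eqref{coercive},
\begin{equation}\label{pw2}
\dv X+\Lambda|\dv\sigma|^2\ge\kappa\,a(r)^2|T|^2
\end{equation}
in $\{r>0\}$. Where $r$ is small, $\theta_a(r)=0$ and $X=a(0)^2Y$. So $X$ extends to a $C^1$ field in $\Omega$, and \eqref{pw2} also holds in $\{r=0\}$, by \eqref{coercive} with $\theta=0$. Moreover, $|X|\le c\,a(r)^2r|T|$. In view of \eqref{equiv}, a constant multiple of $X$ satisfies \eqref{pw}.
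\end{proof}

\section{Admissible exponents}\label{S:adm}

In this section we show that $p-2$ is admissible for every $p$ as in Theorem \ref{main}. All decimal numbers below are exact. Under the constraint \eqref{constraint}, formula \eqref{Q} becomes
\begin{equation}\label{Qc}
\begin{aligned}
Q_\theta[k,h]={}&k\big(|T|^2+2\theta|v|^2+d\cdot(2d-t)\big)+k'\zeta\cdot\big(v+e(t-2d)\big)\\
&+(mhv+h'\zeta)\cdot(t-d).
\end{aligned}
\end{equation}
Set $N=(n-1)(n+2)$.

\begin{lemma}\label{trace}
Every tensor $T$ with $T_{lij}=T_{lji}$ satisfies
\[
|T|^2\ge\Gamma(t,d):=\frac{(n+1)|t|^2-4\,t\cdot d+2n|d|^2}{N}.
\]
\end{lemma}

\begin{proof}
Let $S_{lij}=x_l\delta_{ij}+\frac12(z_i\delta_{jl}+z_j\delta_{il})$, where $Nx=(n+1)t-2d$ and $Nz=2nd-2t$. The two traces of $S$ are $nx+z=t$ and $x+\frac{n+1}2z=d$. Hence $T\cdot S=|S|^2=x\cdot t+z\cdot d=\Gamma(t,d)$, and $|T|^2-\Gamma(t,d)=|T-S|^2$.
\end{proof}

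\begin{lemma}[Large exponents]\label{large}
If $\theta>0$ and $(n^2-7n-10)\,\theta<8(n+1)$, then $\theta$ is admissible. In particular, every $\theta>0$ is admissible if $n\le8$.
\end{lemma}

\begin{proof}
Take $(k,h)=(1,0)$. By \eqref{constraint}, $|d|\le\theta|v|$. So \eqref{Qc} and Lemma \ref{trace} yield
\[
NQ_\theta[1,0]\ge(n+1)|t|^2-(N+4)\,t\cdot d+2\big(n+N+N/\theta\big)|d|^2 .
\]
Since $n(n+1)=N+2$, the discriminant of the right-hand side equals
\[
N\big(n^2-7n-10-8(n+1)/\theta\big),
\]
which is negative. Thus $Q_\theta[1,0]>0$ unless $t=d=0$, and in that case $Q_\theta[1,0]\ge|T|^2$.
\end{proof}

For the remaining exponents we fix $\gamma>0$ and choose
\begin{equation}\label{kh}
k=D^\theta,\qquad h=\gamma sD^\theta,\qquad\text{where }D=1+\gamma s^2 .
\end{equation}
For real parameters $m,s,\ell$, we write $\beta=\gamma m$ and $w=\ell^2$. We introduce the quadratic form on $\R^2$
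\begin{equation}\label{q}
q_{m,s,\ell}(x,z)=Fx^2+\frac{2G\,xz+Hz^2}{D},
\end{equation}
where
\begin{align*}
F&=m+2w-(1+\beta)\ell s+\beta s^2,\\
G&=-\tfrac12(1+\gamma)\ell+(\beta+2\gamma w)s-\tfrac12\gamma(3+\beta)\ell s^2+\beta\gamma s^3,\\
H&=\gamma(1-2\ell s+\beta s^2).
\end{align*}
For fixed $\gamma$, $s$ and $\ell$, this form is an affine function of $m$.

\begin{lemma}\label{reduction}
Let $k,h$ be given by \eqref{kh}, and assume \eqref{constraint}. Choose orthonormal coordinates in which $e=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Set $\ell_i=-\theta\lambda_i$ and $T^\perp_{lij}=T_{lij}-v_le_{ij}$. Then $|\ell_i|\le|\theta|$ and
\begin{equation}\label{split}
D^{-\theta}Q_\theta[k,h]=|T^\perp|^2+\sum_{i=1}^nq_{m,s,\ell_i}(v_i,\zeta_i).
\end{equation}
\end{lemma}

\begin{proof}
We have $|T|^2=|T^\perp|^2+|v|^2$, $d_i=\ell_iv_i$ and $t_i=\zeta_i+sv_i$. Moreover, $k'=2\theta\gamma sk/D$ and $h'=\gamma(1+\beta s^2)k/D$. Insert these in \eqref{Qc} and divide by $k$. With $(x,z,\ell)=(v_i,\zeta_i,\ell_i)$, the index $i$ contributes
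\begin{multline*}
mx^2+\ell x\big((2\ell-s)x-z\big)+\frac{\gamma s}{D}\,z\Big((m-1)x-2\ell\big(z+(s-2\ell)x\big)\Big)\\
+\Big(\beta sx+\frac{\gamma(1+\beta s^2)}{D}z\Big)\big(z+(s-\ell)x\big).
\end{multline*}
Collecting terms gives \eqref{q}.
\end{proof}

\begin{lemma}[Arbitrary dimension]\label{free}
Every $\theta\in[-0.47,\frac23]$ is admissible in every dimension.
\end{lemma}

\begin{proof}
If $\theta\ge0$, we take $\gamma=1$. Then $1\le m\le\frac73$ and $\ell_i^2\le w_0:=\frac49$. If $\theta<0$, we take $\gamma=5$. Then $0.06\le m\le1$ and $\ell_i^2\le w_0:=0.225$.

By Lemma \ref{reduction}, it is enough to show that $q_{m,s,\ell}$ is positive definite for $s\in\R$ and $w\le w_0$. As this form is affine in $m$, only the endpoint values of $m$ need be considered. It is positive definite for $s=\ell=0$. So, by continuity, it suffices to show that its determinant is positive for all these $s$ and $\ell$. When the determinant is expanded, the terms of degree five and six in $s$ cancel, and
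\[
P:=\gamma^{-1}(FHD-G^2)=P_0+P_1s+P_2s^2+P_3s^3+P_4s^4,
\]
where
\begin{align*}
P_0&=m+\Big(2-\frac{(1+\gamma)^2}{4\gamma}\Big)w,&
P_1&=\big(2(\gamma-1)w-1-m\big)\ell,\\
P_2&=2\beta+\tfrac12(1+\gamma)(1-\beta)w-4\gamma w^2,&
P_3&=\big(2\gamma(1+\beta)w-\gamma-\beta\big)\ell,\\
P_4&=\gamma\big(\beta-\tfrac14(1+6\beta+\beta^2)w\big).
\end{align*}
Completing two squares shows that $P>0$ whenever
\begin{equation}\label{criterion}
P_0>0,\qquad P_4>0,\qquad P_2>\frac{P_1^2}{4P_0}+\frac{P_3^2}{4P_4}.
\end{equation}
This settles three of the four cases. In each of them $P_0\ge1$ and $P_1^2/(4P_0)\le\frac49$, and:
\begin{itemize}
\item If $(\gamma,m)=(1,1)$, then $P_4=1-2w$, $P_3^2/(4P_4)=w(1-2w)\le\frac18$ and $P_2\ge1$.
\item If $(\gamma,m)=(1,\frac73)$, then $P_4=\frac73-\frac{46}9w\ge\frac59(1-2w)$, $P_3^2/(4P_4)\le5w(1-2w)\le\frac58$ and $P_2\ge3$.
\item If $(\gamma,m)=(5,1)$, then $P_4=25-70w\ge9$, $P_3^2/(4P_4)\le100w/36\le1$ and $P_2\ge6$.
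\end{itemize}

It remains to treat $(\gamma,m)=(5,0.06)$. Put $y=s^2$. Then $P$ is the value at $\omega=w$ of
\begin{equation}\label{frozen}
(7-20\omega)(\ell s)^2+V_\omega\,\ell s+W_\omega,
\end{equation}
where
\begin{align*}
V_\omega&=8\omega-1.06+(13\omega-5.3)y,\\
W_\omega&=0.06+0.2\omega+(0.6-4.9\omega)y+(1.5-3.6125\omega)y^2 .
\end{align*}
The expression \eqref{frozen} is affine in $\omega$, so it suffices to prove that it is positive for $\omega=0$ and $\omega=0.225$. Regard it as a quadratic polynomial in $\ell s$. Its leading coefficient is positive, and
\[
4(7-20\omega)W_\omega-V_\omega^2=\begin{cases}13.91\,(y+0.2)^2&\text{if }\omega=0\\ 0.5024-1.51y+1.23125y^2&\text{if }\omega=0.225.\end{cases}
\]
Both polynomials are positive for $y\ge0$, the second because $1.51^2<2.3<4\cdot0.5024\cdot1.23125$.
\end{proof}

In dimensions two and three, the term $|T^\perp|^2$ in \eqref{split} gives a further gain.

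\begin{lemma}[Dimensions two and three]\label{low}
Let $n\in\{2,3\}$. Every $\theta\in[p_-(n)-2,-0.47]$ is admissible.
\end{lemma}

\begin{proof}
We use the pair \eqref{kh} and the following constants:
\[
\begin{array}{c|ccccc}
n&\gamma&m_0&g_1&g_2&g_3\\ \hline
2&11&0.01&0.7&1&1\\
3&8&0.02&0.375&0.4&0.64
\end{array}
\]
The assumption on $\theta$ reads $m_0\le m\le0.06$.

\smallskip\noindent\textbf{Step 1:} \emph{reduction to $m=m_0$.}
Set $\epsilon=2m/(1-m)$, so that $2m\le\epsilon\le0.13$. The two traces of $T^\perp$ are $\zeta$ and $d-ev=-(1+\epsilon)d$. By Lemma \ref{trace},
\begin{equation}\label{gain}
|T^\perp|^2\ge\sum_i\Gamma\big(\zeta_i,-(1+\epsilon)\ell_iv_i\big),
\end{equation}
where $\Gamma$ is now applied to real numbers. Next, with $\eta=\ell x$,
\begin{equation}\label{dm}
\partial_m\,q_{m,s,\ell}(x,z)=\frac{(Dx+\gamma sz)^2-\gamma s\eta\,(Dx+\gamma sz)}{D}\ge-\frac{\gamma^2s^2}{4D}\eta^2\ge-\frac\gamma4\eta^2 .
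\end{equation}
We also have
\begin{equation}\label{gs}
\Gamma\big(z,-(1+\epsilon)\eta\big)-\frac\gamma4(m-m_0)\eta^2\ge g_1z^2+g_2z\eta+g_3\eta^2 .
\end{equation}
Indeed, the difference of the two sides is at least
\begin{align*}
&0.05z^2+\epsilon z\eta+(0.625\epsilon+\epsilon^2)\eta^2&&\text{if }n=2,\\
&0.025z^2+0.4\epsilon z\eta+(0.2\epsilon+0.6\epsilon^2)\eta^2&&\text{if }n=3,
\end{align*}
and these forms are nonnegative for $0\le\epsilon\le0.15$. From \eqref{split} and \eqref{gain}--\eqref{gs} we get
\[
D^{-\theta}Q_\theta[k,h]\ge\sum_i\hat q_{s,\ell_i}(v_i,\zeta_i),\qquad
\hat q_{s,\ell}(x,z)=q_{m_0,s,\ell}(x,z)+g_1z^2+g_2\ell xz+g_3wx^2 .
\]
If $v=\zeta=0$, then $D^{-\theta}Q_\theta[k,h]=|T|^2$. So it suffices to prove that $\hat q_{s,\ell}$ is positive definite for $s\in\R$ and $w\le\frac14$.

\smallskip\noindent\textbf{Step 2:} \emph{the determinant.}
The form $\hat q_{s,\ell}$ is of the type \eqref{q}. Its coefficients are
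\begin{gather*}
\hat F=0.01+3w-1.11\ell s+0.11s^2,\qquad \hat H=11.7-22\ell s+8.91s^2,\\
\hat G=-5.5\ell+(0.11+22w)s-11.605\ell s^2+1.21s^3
\end{gather*}
if $n=2$, and
\begin{gather*}
\hat F=0.02+2.64w-1.16\ell s+0.16s^2,\qquad \hat H=8.375-16\ell s+4.28s^2,\\
\hat G=-4.3\ell+(0.16+16w)s-11.04\ell s^2+1.28s^3
\end{gather*}
if $n=3$. As in the previous proof, we only have to show that $\hat P=\hat F\hat HD-\hat G^2$ is positive. Put $y=s^2$. For $n=2$ define
\begin{align*}
U_\omega&=3+(304.755-484\omega)y+330y^2,\\
V_\omega&=176\omega-11.997-(141.724+215.38\omega)y-107.327y^2,\\
W_\omega&=0.117+1.85\omega+2.651y+(15.851+44\omega)y^2+9.317y^3,
\end{align*}
and for $n=3$ define
\begin{align*}
U_\omega&=2+(106.6752-256\omega)y+76.032y^2,\\
V_\omega&=95.36\omega-8.659+(15.36\omega-73.264)y-31.936y^2,\\
W_\omega&=0.1675+1.62\omega+2.74y+11.68y^2+3.84y^3 .
\end{align*}
Let $\Pi_\omega=U_\omega\ell^2+V_\omega s\ell+W_\omega$. Multiplying out gives $\hat P=\Pi_w+0.733975\,wy^2$ if $n=2$, and $\hat P=\Pi_w$ if $n=3$. Now $\Pi_\omega$ is affine in $\omega$, and $U_\omega>0$ for $0\le\omega\le\frac14$. It is therefore enough to check that
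\[
\Delta_\omega:=4U_\omega W_\omega-yV_\omega^2>0\qquad\text{for }y\ge0\text{ and }\omega\in\{0,\tfrac14\}.
\]
We expand $\Delta_\omega$ and round each coefficient down to an integer.

For $n=2$ this gives
\begin{align*}
\Delta_0&\ge1+30y+175y^2+272y^3+1859y^4+779y^5,\\
\Delta_{1/4}&\ge6-567y+15553y^2-8031y^3+311y^4+779y^5 .
\end{align*}
If $y\le\frac14$, then $\Delta_{1/4}\ge6-567y+13500y^2>0$. If $y\ge\frac14$, then, since $y^3\ge12y-16$,
\[
\Delta_{1/4}\ge y^2(13285-8031y+779y^3)\ge y^2(821+1317y)>0 .
\]

For $n=3$ it gives
\begin{align*}
\Delta_0&\ge1+18y+y^2(44-73y+511y^2)+147y^5,\\
\Delta_{1/4}&\ge4-111y+2843y^2-993y^3-227y^4+147y^5\\
&=(4-111y+800y^2)+y^2(2043-1581y+361y^2)+147y^3(y-2)^2 .
\end{align*}
The three quadratic trinomials in parentheses have negative discriminant. This completes the proof.
\end{proof}

The last result of this section is not needed for Theorem \ref{main}. It shows that better choices of $k$ and $h$ cannot close the gap above $p=\frac32$ entirely.

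\begin{proposition}\label{limit}
There is $\theta_*>-\frac12$ such that no $\theta\in(-\frac12,\theta_*)$ is admissible in any dimension.
\end{proposition}

\begin{proof}
Since $e$ and $T$ can be extended by zeros, we may assume that $n=2$. Suppose that $\theta$ is admissible with a pair $(k,h)$, and that $m>0$ is small. All constants in this proof are absolute. The substitution $(e,T)\mapsto(-e,-T)$ shows that the pair $(k(-s),-h(-s))$ works as well. Adding the two pairs, we may assume that $h(0)=0$.

For $0\le s\le\frac75$, let $e=\operatorname{diag}(\lambda,\mu)$ with $\lambda+\mu=s$ and $\lambda^2+\mu^2=1$. There are two such matrices, obtained from each other by exchanging $\lambda$ and $\mu$, and $|\lambda-\mu|\ge\frac15$. Given $x,z\in\R$, let
\[
T_{111}=\lambda x-\mu z,\qquad T_{122}=\mu x+\lambda z,\qquad T_{212}=T_{221}=\mu z-(1+\theta)\lambda x,
\]
the other entries being zero. Then $v=(x,0)$, $\zeta=((\lambda-\mu)z,0)$, and \eqref{constraint} holds. Set $E_0=|k|+m|h|$ and $E_1=|k'|+|h'|$. By \eqref{Qc}, $Q_\theta[k,h]=\alpha_1x^2+\alpha_2xz+\alpha_3z^2$, where
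\begin{align*}
\alpha_1&=\tfrac12\lambda(\lambda-\mu)k+O(m|k|+m|h|),\qquad\alpha_3=O(E_0+E_1),\\
\alpha_2&=(\lambda-\mu)\big((1+\lambda\mu)k'+(s-\tfrac\lambda2)h'\big)+O(E_0+mE_1).
\end{align*}
For one of the two matrices, $|\alpha_2|\ge c^{-1}E_1-cE_0$. Since $\alpha_2^2\le4\alpha_1\alpha_3$, it follows that $E_1\le cE_0$ in $[0,\frac75]$. By Gronwall's lemma, the values of $E_0$ on this interval are comparable to each other. As $h(0)=0$, we get $|h(\frac75)|\le cE_0(\frac75)$, and hence $|h(\frac75)|\le2c|k(\frac75)|$ for small $m$. So $\alpha_1=\frac12\lambda(\lambda-\mu)k+O(m|k|)$ at $s=\frac75$, where $\{\lambda,\mu\}=\{\frac35,\frac45\}$. For small $m$, one of the two matrices then gives $\alpha_1\le0$, a contradiction.
\end{proof}

\section{Weak and approximable solutions}\label{S:sol}

Let $f\in L^2_{\loc}(\Omega)$. By a local weak solution to \eqref{system} we mean a function $u\in W^{1,p}_{\loc}(\Omega)$ which satisfies the system in the sense of distributions.

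The following notion is taken from \cite[Section 5]{BCDP}. Let $u$ be approximately differentiable a.e., let $\E u$ denote the symmetric part of its approximate gradient, and assume that $\A_p(\E u)\in L^1_{\loc}(\Omega)$. Then $u$ is a \emph{local approximable solution} if, for each open set $\Omega'\subset\subset\Omega$, there are $f_i\in C^\infty(\Omega)$ and local weak solutions $u_i$ in $\Omega'$, with right-hand sides $f_i$, such that $f_i\to f$ in $L^2_{\loc}(\Omega)$ and
\[
u_i\to u,\quad\E u_i\to\E u\quad\text{a.e. in }\Omega',\qquad\int_{\Omega'}|\A_p(\E u_i)|\,dx\to\int_{\Omega'}|\A_p(\E u)|\,dx .
\]
Convergence almost everywhere, together with convergence of the norms, implies that
\begin{equation}\label{L1}
\A_p(\E u_i)\to\A_p(\E u)\quad\text{in }L^1(\Omega').
\end{equation}

We shall use the Korn and Poincar\'e inequalities in the form
\begin{equation}\label{korn}
\|\varphi\|_{W^{1,\varrho}(\Omega')}\le c\,\|\E\varphi\|_{L^\varrho(\Omega')}\qquad\text{for }\varphi\in W_0^{1,\varrho}(\Omega'),
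\end{equation}
where $\Omega'$ is bounded and $1<\varrho<\infty$; see, for instance, \cite{DRS}. The next statement is \cite[Proposition 5.1]{BCDP} when $p\ge\frac{2n}{n+2}$. Mollifying the stress removes this restriction.

\begin{proposition}
Let $p>1$ and $f\in L^2_{\loc}(\Omega)$. Every local weak solution to \eqref{system} is a local approximable solution.
\end{proposition}

\begin{proof}
Let $\sigma=\A_p(\E u)$. Mollification yields smooth symmetric fields $\sigma_i$ such that $\sigma_i\to\sigma$ in $L^{p'}_{\loc}(\Omega)$ and $f_i:=-\dv\sigma_i\to f$ in $L^2_{\loc}(\Omega)$. Let $u_i\in u+W_0^{1,p}(\Omega')$ solve the system with right-hand side $f_i$. Then
\[
\int_{\Omega'}\big(\A_p(\E u_i)-\A_p(\E u)\big)\cdot\E(u_i-u)\,dx=\int_{\Omega'}(\sigma_i-\sigma)\cdot\E(u_i-u)\,dx .
\]
Hence $\E u_i$ is bounded in $L^p(\Omega')$, and both sides tend to $0$. The integrand on the left is at least $c(|\E u_i|+|\E u|)^{p-2}|\E u_i-\E u|^2$. Thus $\E u_i\to\E u$ in $L^p(\Omega')$; for $p<2$ this uses H\"older's inequality. By \eqref{korn}, a subsequence has the required properties.
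\end{proof}

\section{Regularized systems with quadratic growth}\label{S:quad}

The passage from the pointwise inequality to an integral estimate follows the scheme of \cite[Section 6]{BCDP}.

\begin{theorem}\label{quadratic}
Let $I$ and $\delta$ be as in Proposition \ref{pointwise}, and let $a\in\mathcal S(I,\delta)$. Assume that $f\in L^2_{\loc}(\Omega)$ and that $u\in W^{1,2}_{\loc}(\Omega)$ is a weak solution to $-\dv(\A(\E u))=f$. Then $\sigma=\A(\E u)$ belongs to $W^{1,2}_{\loc}(\Omega)$, and
\begin{equation}\label{estq}
R^{-1}\|\sigma\|_{L^2(B_R)}+\|\nabla\sigma\|_{L^2(B_R)}\le c\big(\|f\|_{L^2(B_{2R})}+R^{-\frac n2-1}\|\sigma\|_{L^1(B_{2R})}\big)
\end{equation}
whenever $B_{2R}\subset\subset\Omega$. The constant $c$ depends only on $n$ and $I$.
\end{theorem}

\begin{proof}
First let $u$ be any smooth function, and let $\psi\in C_c^\infty(\Omega)$. Multiply the first inequality in \eqref{pw} by $\psi^2$ and integrate by parts. The bound for $X$ and Young's inequality give
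\begin{equation}\label{cacc}
\int_\Omega\psi^2|\nabla\sigma|^2\,dx\le c\int_\Omega\psi^2|\dv\sigma|^2\,dx+c\int_\Omega|\nabla\psi|^2|\sigma|^2\,dx .
\end{equation}
The differential of $\A$ is continuous and bounded, so the map $u\mapsto\A(\E u)$ is continuous from $W^{2,2}_{\loc}(\Omega)$ into $W^{1,2}_{\loc}(\Omega)$. Hence \eqref{cacc} holds for every $u\in W^{2,2}_{\loc}(\Omega)$. The solution in the statement lies in this space. This is the classical consequence of the difference quotient method and of Korn's inequality, since $\A$ is Lipschitz continuous and strongly monotone.

The rescaling $u\mapsto R^{-1}u(R\,\cdot)$ does not change $a$, so we may assume that $R=1$. For $1\le\rho<\tau\le2$, \eqref{cacc} yields
\[
\|\nabla\sigma\|^2_{L^2(B_\rho)}\le c\|f\|^2_{L^2(B_2)}+c(\tau-\rho)^{-2}\|\sigma\|^2_{L^2(B_\tau)} .
\]
By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
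\|\sigma\|^2_{L^2(B_\tau)}\le\epsilon^2\|\nabla\sigma\|^2_{L^2(B_\tau)}+c\,\epsilon^{-n}\|\sigma\|^2_{L^1(B_\tau)}\qquad\text{for }0<\epsilon\le1\le\tau\le2 .
\end{equation}
Taking for $\epsilon$ a small multiple of $\tau-\rho$, we obtain
\[
\|\nabla\sigma\|^2_{L^2(B_\rho)}\le\tfrac12\|\nabla\sigma\|^2_{L^2(B_\tau)}+c\|f\|^2_{L^2(B_2)}+c(\tau-\rho)^{-n-2}\|\sigma\|^2_{L^1(B_2)} .
\]
The iteration lemma \cite[Chapter V, Lemma 3.1]{Gia} removes the first term on the right, at the cost of a larger constant. This bounds $\|\nabla\sigma\|_{L^2(B_1)}$ as required, and \eqref{GN} with $\epsilon=\tau=1$ bounds $\|\sigma\|_{L^2(B_1)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:proof}

Let $I$ be the closed interval with endpoints $0$ and $p-2$. By Lemmas \ref{large}, \ref{free} and \ref{low}, every $\theta\in I$ is admissible. By Lemma \ref{reg}(i), Theorem \ref{quadratic} therefore applies to $a_j$ for all large $j$, with a constant depending only on $n$ and $p$. In Steps 1--3 we assume that $f$ is smooth and that $u$ is a local weak solution.

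\medskip\noindent\textbf{Step 1:} \emph{regularized problems.}
Fix a ball $B$ with $B_{2R}\subset\subset B\subset\subset\Omega$. Choose $\varphi_j\in C^\infty(\overline B)$ such that $\varphi_j\to u$ in $W^{1,p}(B)$. By repeating terms of this sequence, we may assume that $|\E\varphi_j|\le\exp(j)$ for all large $j$. Let $u_j$ minimize
\[
\varphi\mapsto\int_B\big(\Phi_j(|\E\varphi|)-f\cdot\varphi\big)\,dx
\]
in $\varphi_j+W_0^{1,2}(B)$. Then $\sigma_j=\A_{p,j}(\E u_j)$ satisfies $-\dv\sigma_j=f$ in $B$. Comparison with $\varphi_j$, Lemma \ref{reg}(iii) and \eqref{korn} give
\[
\int_B\Phi_j(|\E u_j|)\,dx\le\int_B(1+|\E\varphi_j|^p)\,dx+\int_Bf\cdot(u_j-\varphi_j)\,dx\le C+C\|\E u_j\|_{L^{\bar p}(B)} .
\]
Here and below, $C$ is independent of $j$. Using Lemma \ref{reg}(iii) and \eqref{korn} again, we infer that
\begin{equation}\label{energy}
\int_B\Phi_j(|\E u_j|)\,dx+\|u_j-\varphi_j\|_{W^{1,\bar p}(B)}+\|\sigma_j\|_{L^1(B)}\le C .
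\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{compactness.}
By \eqref{energy} and Theorem \ref{quadratic}, the sequence $\sigma_j$ is bounded in $W^{1,2}_{\loc}(B)$. Hence there are $\tilde u\in u+W_0^{1,\bar p}(B)$ and $\sigma\in W^{1,2}_{\loc}(B)$ such that, along a subsequence, $u_j\rightharpoonup\tilde u$ in $W^{1,\bar p}(B)$ and
\[
\sigma_j\to\sigma\quad\text{weakly in }W^{1,2}_{\loc}(B),\text{ strongly in }L^2_{\loc}(B),\text{ and a.e. in }B .
\]
In particular, $-\dv\sigma=f$ in $B$, and $\sigma$ satisfies \eqref{estq}.

\medskip\noindent\textbf{Step 3:} \emph{identification of the limit.}
By Lemma \ref{reg}(ii), $\E u_j=\A_{p,j}^{-1}(\sigma_j)\to\A_p^{-1}(\sigma)$ a.e. This pointwise limit must agree with the weak limit $\E\tilde u$, so $\sigma=\A_p(\E\tilde u)$. Fatou's lemma and \eqref{energy} show that $\E\tilde u\in L^p(B)$.

Extend $\tilde u-u$ by zero and apply \eqref{korn}, on a larger ball, to its mollifications. It follows that $\tilde u-u\in W^{1,p}(\R^n)$. As this function vanishes outside $B$, it belongs to $W_0^{1,p}(B)$. We may therefore use it as a test function in the systems for $u$ and $\tilde u$, and obtain
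\[
\int_B\big(\A_p(\E\tilde u)-\A_p(\E u)\big)\cdot(\E\tilde u-\E u)\,dx=0 .
\]
By strict monotonicity, $\E\tilde u=\E u$. Thus $\sigma=\A_p(\E u)$, and \eqref{estimate} holds for weak solutions with smooth right-hand side.

\medskip\noindent\textbf{Step 4:} \emph{approximable solutions.}
Let now $f\in L^2_{\loc}(\Omega)$, and let $u$ be a local approximable solution. Take $f_i$ and $u_i$ as in the definition, with $B_{2R}\subset\subset\Omega'\subset\subset\Omega$. By Steps 1--3, the estimate \eqref{estimate} holds for $u_i$ and $f_i$. By \eqref{L1}, its right-hand side converges to the corresponding quantity for $u$ and $f$. So $\A_p(\E u_i)$ is bounded in $W^{1,2}(B_R)$, and converges weakly in this space to $\A_p(\E u)$. Lower semicontinuity of the norms yields \eqref{estimate}. Since the ball is arbitrary, $\A_p(\E u)\in W^{1,2}_{\loc}(\Omega)$. \qed

\begin{thebibliography}{BCDM22}

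\bibitem[BCDM22]{BCDM} A.~Kh.~Balci, A.~Cianchi, L.~Diening and V.~Maz'ya, \emph{A pointwise differential inequality and second-order regularity for nonlinear elliptic systems}, Math. Ann. \textbf{383} (2022); arXiv:2102.09423.

\bibitem[BCDP26]{BCDP} L.~Behn, A.~Cianchi, L.~Diening and F.~Peng, \emph{Maximal Sobolev regularity of the stress tensor for the symmetric gradient $p$-Laplace system}, arXiv preprint, March 2026.

\bibitem[CM18]{CM18} A.~Cianchi and V.~Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem[CM19]{CM19} A.~Cianchi and V.~Maz'ya, \emph{Optimal second-order regularity for the $p$-Laplace system}, J. Math. Pures Appl. \textbf{132} (2019), 41--78.

\bibitem[DRS10]{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and K.~Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

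\bibitem[Gia83]{Gia} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Annals of Mathematics Studies 105, Princeton University Press, 1983.

\bibitem[ISSV26]{ISSV} F.~Iandoli, B.~Sciunzi, G.~Spadaro and D.~Vuono, \emph{Sobolev regularity and Calder\'on--Zygmund estimates for the symmetric $p$-Laplace system}, arXiv:2612.30326 (2026).

\end{thebibliography}

\end{document}
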